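\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsthm}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{corollaryB}{Corollary B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Exact orders of relatively free\\ groups and algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F_n$ be the free group of rank $n$ in the variety generated by a finite group $G$. We prove that the exponent of every prime in $|F_n|$ is given, for all $n\geqslant 0$, by an exact formula $\sum_{d=1}^{|G|}P_d(n)d^n$, where the $P_d$ are polynomials. This extends Higman's theorem on nilpotent varieties to arbitrary finite groups. We obtain formulas of the same kind for finite rings, loops and non-associative algebras, and for all locally finite varieties of groups with nilpotent derived subgroups, which need not be generated by a finite group. An example shows that no such formula holds for finite Mal'cev algebras in general.
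\end{abstract}

\maketitle

\section*{Introduction}

The orders of the free groups in a locally finite nilpotent variety obey a simple rule. By a theorem of G.~Higman \cite{hig67}, if $F_n$ is the free group of rank $n$ in such a variety, then $\log|F_n|$ is a polynomial in $n$, whose degree is the nilpotency class. Without nilpotency, polynomials are not enough. For instance, the symmetric group $S_3$ generates the variety of extensions of elementary abelian $3$-groups by elementary abelian $2$-groups, and there Schreier's formula gives
$$
|F_n|=2^n\cdot 3^{(n-1)2^n+1}.
$$
The order of $F_n$ in the variety generated by a finite group $G$ is also the number of distinct word maps $G^n\to G$, and the problem is to describe it as a function of $n$.

In this paper we show that the formula for $S_3$ is typical of all finite groups. By an \emph{exponential polynomial with bases at most $D$} we mean a function of the form
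$$
n\mapsto \sum_{d=1}^{D}P_d(n)\,d^n,
$$
where $P_1,\dots,P_D$ are polynomials with rational coefficients. Thus, the bases are always positive integers.

\begin{theoremA}
Let $F_n$ be the free group of rank $n$ in the variety generated by a finite group $G$. Then there are exponential polynomials $e_p$ with bases at most $|G|$, one for each prime $p$ dividing $|G|$, such that
$$
|F_n|=\prod_{p}p^{\,e_p(n)}\qquad\text{for all }n\geqslant 0 .
$$
\end{theoremA}

There is no error term in Theorem~A, and there are no exceptional values of~$n$. We prove the same for the multiplicity of any given composition factor, both in $F_n$ and in any of its verbal subgroups (Theorem~\ref{t-verbal}). The classification of finite simple groups is not used.

\begin{corollaryB}
In the notation of Theorem~{\rm A}, the series $\sum_{n\geqslant 0}(\log|F_n|)\,t^n$ is a rational function whose poles are among $1,1/2,\dots,1/|G|$. If $G\ne 1$, then there are integers $s\geqslant 0$, $d\geqslant 1$ and a real number $C>0$ such that
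$$
\log |F_n|=\big(C+O(1/n)\big)\,n^sd^n .
$$
\end{corollaryB}

In particular, the limit of $\sqrt[n]{\log|F_n|}$ exists and is an integer. The question of the existence of this limit was raised by A.~Yu.~Olshanskii \cite[\S\,5]{ols}, who also mentions similar questions about finite algebras.

Our method applies to such algebras as well. Let us call a finite algebra $A$, of any signature, \emph{uniform} if for every congruence of every subalgebra of a finite direct power of $A$ all classes have the same size. Finite groups, rings, near-rings, loops and quasigroups are uniform, and they remain so when further operations are added.

\begin{theoremC}
Let $F_n$ be the free algebra of rank $n$ in the variety generated by a finite uniform algebra $A$. Then for every prime $p$ the exponent of $p$ in $|F_n|$ coincides, for all sufficiently large $n$, with an exponential polynomial with bases at most $|A|$. If the signature contains a constant, then this holds for all $n\geqslant 0$.
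\end{theoremC}

For example, if $A$ is a finite-dimensional algebra over a finite field, not necessarily associative, then $\dim F_n$ is an exponential polynomial. After adding all elements of $A$ as constants, Theorem~C also describes the number of polynomial functions on $A$.

We also treat a class of varieties that need not be generated by a finite group.

\begin{theoremD}
Let $\mathfrak V$ be a locally finite variety of groups of exponent $e$ in which derived subgroups are nilpotent of class at most $c$, and let $F_n$ be its free group of rank $n$. Then for every prime $p$ the exponent of $p$ in $|F_n|$ coincides, for all $n\geqslant 0$, with an exponential polynomial with bases at most $e^c$.
\end{theoremD}

Theorem~D covers the free metabelian groups of any given finite exponent. It does not follow from Theorem~A: the metabelian groups of exponent dividing $p^2$ include the wreath products $C_p\wr C_p^{\,n}$, whose nilpotency class is unbounded, so no finite group generates this variety.

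Higman's theorem was carried over to certain nilpotent algebras by J.~Berman and W.~Blok \cite{bb}. Our proofs use a different tool, namely, well-quasi-orders, and rely on three earlier ideas. The order on strings used below and the monotonicity argument in \S\,\ref{s-alg} are due to E.~Aichinger \cite{aich} and to E.~Aichinger, P.~Mayr, and R.~McKenzie \cite{amm}, who used them to show that clones with a Mal'cev operation are determined by finitely many relations. The passage from such an order to a rational generating function, by way of regular languages, is the method by which S.~Sam and A.~Snowden \cite{ss} computed Hilbert series of linear representations of categories. The use of leading monomials in \S\,\ref{s-nba} follows the finite basis theorems of D.~E.~Cohen \cite{coh} for metabelian groups and A.~N.~Krasil'nikov \cite{kra} for groups with nilpotent derived subgroup. What we add is that the exact order of $F_n$ factors into local indices to which these ideas apply, and that the identity element can be used to remove all exceptional values of $n$. We include proofs of the combinatorial facts that we need, apart from Higman's lemma. Because of that lemma, our argument gives no bound for the degrees of the polynomials $P_d$.

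Notation and standard facts are gathered in \S\,\ref{s-prel}. In \S\,\ref{s-strings} we prove a counting result for monotone functions on strings, on which all three theorems depend. Theorem~D is proved in \S\,\ref{s-nba}, and Theorem~C in \S\,\ref{s-alg}. In \S\,\ref{s-groups} we obtain Theorem~A, in a stronger form, and Corollary~B.

We end the introduction with two examples on the hypotheses. Every uniform algebra listed above has a Mal'cev term operation, but this property cannot replace uniformity in Theorem~C.

\begin{example}\label{ex-malcev}
Let $\theta$ be the equivalence relation on $A=\{0,1,2\}$ with classes $\{0,1\}$ and $\{2\}$. Equip $A$ with all operations preserving $\theta$. These include a Mal'cev operation and a majority operation, obtained by lifting such operations from $A/\theta$. Because of the majority operation, finitely many operations generate all the others \cite{bp}, so the signature can be taken to be finite.

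An $n$-ary operation preserves $\theta$ exactly when it maps every product of $n$ classes into a single class. A product with $k$ factors equal to $\{0,1\}$ admits $2^{2^k}+1$ such maps. Hence
$$
\log_2|F_n|=3^n+r(n),\qquad \text{where}\quad r(n)=\sum_{k=0}^n\binom nk\log_2\big(1+2^{-2^k}\big).
$$
The function $r(n)$ grows faster than any polynomial. On the other hand, for every $\varepsilon>0$ we have $\log_2(1+2^{-2^k})=O(\varepsilon^k)$, whence $r(n)=O((1+\varepsilon)^n)$. Therefore $\log|F_n|$ does not eventually coincide with any real linear combination of exponential polynomials.
\end{example}

The next example shows that Theorem~D does not extend from nilpotent-by-abelian varieties to abelian-by-nilpotent ones.

\begin{example}
Consider the variety of extensions of elementary abelian $2$-groups by groups of exponent dividing $3$ and class at most $2$. By Schreier's formula, $|F_n|=t\cdot 2^{(n-1)t+1}$, where $t=3^{n(n+1)/2}$. Thus $\log|F_n|$ grows faster than any exponential polynomial.
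\end{example}

\section{Preliminaries}\label{s-prel}

For a finite set $\Omega$, we write $\Omega^*$ for the set of all finite strings over $\Omega$, including the empty one, and identify the strings of length $n$ with the elements of $\Omega^n$. The term ``word'' is reserved for group words. A \emph{substring} is obtained by deleting any set of entries. We need Higman's lemma \cite{hig52} in the following form.

\begin{lemma}\label{l-higman}
Every infinite sequence of strings over a finite alphabet has an infinite subsequence in which each term is a substring of the next.
\end{lemma}

If $\Omega$ is linearly ordered, then $\Omega^n$ is ordered lexicographically: $x<y$ if $x$ has the smaller entry at the first position where $x$ and $y$ differ. For $1\leqslant j\leqslant k\leqslant n$, define $\delta_{j,k}:\Omega^n\to\Omega^{n+1}$ by
$$
\delta_{j,k}(x_1,\dots,x_n)=(x_1,\dots,x_k,x_j,x_{k+1},\dots,x_n).
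$$
We call these maps \emph{duplications}. Note that the new entry is always placed to the right of the entry that it copies.

\begin{lemma}\label{l-lex}
Every duplication is strictly increasing. So is the map that inserts a fixed letter at a fixed position.
\end{lemma}

\begin{proof}
Suppose that $x<y$ and that they first differ at position $l$. If $l\leqslant k$, then their images under $\delta_{j,k}$ first differ at the same position, in the same way. If $l>k$, then $x_j=y_j$, so the images first differ at position $l+1$, with entries $x_l<y_l$. The second assertion is clear.
\end{proof}

The next lemma is immediate from the Jordan form. Here $\binom nj d^{n-j}$ is understood to be $0$ for $n<j$, and $0^0=1$.

\begin{lemma}\label{l-matrix}
Let $B$ be a triangular matrix with rational entries. Then every entry of $B^n$, as a function of $n\geqslant 0$, is a rational linear combination of functions $\binom nj d^{n-j}$, where $j\geqslant 0$ and $d$ is a diagonal entry of $B$.
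\end{lemma}

Let $T$ be a free abelian group with a finite linearly ordered basis. For a subgroup $U\leqslant T$ and a basis element $m$, let $U_m$ consist of the elements of $U$ that involve only basis elements greater than or equal to $m$. The coefficients of $m$ in the elements of $U_m$ form an ideal of $\mathbb Z$, which we denote by $I_U(m)$.

\begin{lemma}\label{l-index}
If $M\leqslant L\leqslant T$ and the index $|L:M|$ is finite, then
$$
|L:M|=\prod_m|I_L(m):I_M(m)|,
$$
where $m$ runs over the basis.
\end{lemma}

\begin{proof}
Taking the coefficient of $m$ maps $U_m$ onto $I_U(m)$. The kernel is $U_{m'}$, where $m'$ is the successor of $m$ (or is zero if $m$ is the last basis element). Hence $|L_m:M_m|=|L_{m'}:M_{m'}|\cdot|I_L(m):I_M(m)|$. It remains to multiply these equations.
\end{proof}

We recall two classical facts about free groups. Let $X$ be the free group on $x_1,\dots,x_n$, let $R$ be a normal subgroup of $X$, and let the bar denote images in $Q=X/R$. Let $E$ be the free left $\mathbb ZQ$-module with basis $t_1,\dots,t_n$. There is a unique map $\partial:X\to E$ such that
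$$
\partial(x_j)=t_j\qquad\text{and}\qquad \partial(uv)=\partial(u)+\bar u\,\partial(v);
$$
its coordinates are the images of the Fox derivatives. The first fact is the Magnus embedding \cite{mag,fox}.

\begin{lemma}\label{l-magnus}
The map $\partial$ induces an injective homomorphism $R/[R,R]\to E$.
\end{lemma}

The second fact is the Magnus--Witt theorem \cite[Ch.~5]{mks}. As usual, $\gamma_i(R)$ denotes the $i$-th term of the lower central series. All tensor products are over $\mathbb Z$.

\begin{lemma}\label{l-witt}
If $R$ is a free group, then there is an injective homomorphism
$$
\gamma_i(R)/\gamma_{i+1}(R)\to (R/[R,R])^{\otimes i}
$$
sending each commutator $[r_1,\dots,r_i]$ to the corresponding Lie product of the images of the $r_j$. It commutes with homomorphisms of free groups.
\end{lemma}

Finally, we recall Birkhoff's description of the free algebra of rank $n$ in the variety generated by an algebra $A$: it is the algebra of all term operations $A^n\to A$, with pointwise operations. For groups these are the word maps; see \cite[Ch.~1]{hn}.

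\section{Monotone functions on strings}\label{s-strings}

Throughout this section, $\Omega$ is a finite alphabet. For strings $a,b\in\Omega^*$, we write $a\preccurlyeq b$ if $b$ can be obtained from $a$ by finitely many duplications (possibly none). This is the partial order used in \cite{aich,amm}.

For a string $a=a_1\cdots a_m$, put $\Sigma_i(a)=\{a_1,\dots,a_i\}$, so that $\Sigma_0(a)=\varnothing$. Then $a\preccurlyeq b$ if and only if
\begin{equation}\label{e-form}
b=a_1u_1a_2u_2\cdots a_mu_m\qquad\text{for some strings } u_i\in\Sigma_i(a)^*.
\end{equation}
Indeed, every letter of $u_i$ can be inserted by duplicating one of $a_1,\dots,a_i$. Conversely, the set of strings of the form \eqref{e-form} contains $a$ and is closed under duplications.

\begin{lemma}\label{l-wqo}
Every infinite sequence in $\Omega^*$ has an infinite subsequence that is non-decreasing with respect to $\preccurlyeq$.
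\end{lemma}

\begin{proof}
We can assume that all strings in the sequence involve the same set of letters. Encode a string $a$ by the string whose $i$-th entry is the pair $(a_i,\Sigma_{i-1}(a))$. By Lemma~\ref{l-higman}, it suffices to show that $a\preccurlyeq b$ whenever $a$ and $b$ involve the same letters and the code of $a$ is a substring of the code of $b$.

If $a$ is empty, then so is $b$. Otherwise, let the code of $a$ occupy positions $h(1)<\dots<h(m)$ in the code of $b$. The letters of $b$ before position $h(i)$ form exactly the set $\Sigma_{i-1}(a)$. Hence $h(1)=1$, and the letters strictly between positions $h(i)$ and $h(i+1)$ lie in $\Sigma_i(a)$. The letters after position $h(m)$ lie in $\Sigma_m(a)$, because $a$ and $b$ involve the same letters. So $b$ has the form \eqref{e-form}.
\end{proof}

\begin{definition*}
A subset of $\Omega^*$ is \emph{tame} if it is accepted by a complete deterministic finite automaton whose states can be linearly ordered so that no transition leads to a smaller state.
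\end{definition*}

The complement of a tame set is tame. So is the intersection of two tame sets: take the product automaton and order its states lexicographically. Thus the tame sets are closed under all finite Boolean operations.

We say that $Y\subseteq\Omega^*$ is \emph{upward closed} if $a\in Y$ and $a\preccurlyeq b$ imply $b\in Y$.

\begin{lemma}\label{l-up}
Every upward closed subset of $\Omega^*$ is tame.
\end{lemma}

\begin{proof}
Since duplications increase length, every element of an upward closed set lies above a minimal one. There are only finitely many minimal elements by Lemma~\ref{l-wqo}. So it suffices to consider the set $\{b\mid a\preccurlyeq b\}$ for one string $a=a_1\cdots a_m$.

Take the states $0<1<\dots<m<\infty$, with initial state $0$ and the only accepting state~$m$. In a state $i<m$, the letter $a_{i+1}$ leads to the state $i+1$. In a state $i\leqslant m$, every other letter of $\Sigma_i(a)$ leaves the state unchanged. All remaining transitions lead to $\infty$.

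Every accepted string clearly has the form \eqref{e-form}. Conversely, let $b$ have this form. By induction on $i$, after reading $a_1u_1\cdots a_iu_i$ the automaton is in a state $j$ with $i\leqslant j\leqslant m$. Indeed, the letter $a_i$ either moves the state $i-1$ to $i$, or is read in a state $j\geqslant i$; and in a state $j\geqslant i$ no letter of $\Sigma_i(a)\subseteq\Sigma_j(a)$ leads to $\infty$. Hence $b$ is accepted.
\end{proof}

A letter $o\in\Omega$ is said to be \emph{neutral} for a set $Y\subseteq\Omega^*$ if $Y$ is closed under inserting $o$ at any position and under deleting any occurrence of $o$.

\begin{lemma}\label{l-count}
If $Y$ is tame, then $|Y\cap\Omega^n|$ coincides, for all sufficiently large $n$, with an exponential polynomial with bases at most $|\Omega|$. If $Y$ has a neutral letter, then this holds for all $n\geqslant 0$.
\end{lemma}

\begin{proof}
Take an automaton for $Y$ as in the definition. Let $B$ be the matrix whose $(q,q')$-entry is the number of letters leading from the state $q$ to the state $q'$. Then $B$ is triangular, with diagonal entries in $\{0,1,\dots,|\Omega|\}$, and $|Y\cap\Omega^n|$ is a sum of entries of $B^n$. We apply Lemma~\ref{l-matrix}. The function $\binom njd^{n-j}$ is an exponential polynomial if $d\geqslant 1$, and it vanishes for $n>j$ if $d=0$. This proves the first assertion.

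Now let $o$ be neutral, and let $N_k$ be the number of strings of length $k$ in $Y$ that do not contain $o$. Restricting the automaton to $\Omega\setminus\{o\}$, we see that $N_k$ is, for all $k\geqslant 0$, a rational linear combination of functions $\binom kjd^{k-j}$ with integers $0\leqslant d\leqslant|\Omega|-1$. By neutrality,
$$
|Y\cap\Omega^n|=\sum_{k=0}^n\binom nkN_k .
$$
For all $n\geqslant 0$ and $d\geqslant 0$ we have
$$
\sum_{k=0}^n\binom nk\binom kjd^{k-j}=\binom nj(d+1)^{n-j}.
$$
Since $1\leqslant d+1\leqslant|\Omega|$, the second assertion follows.
\end{proof}

We now state the result that will be used in the subsequent sections.

\begin{proposition}\label{p-main}
Let $Y\subseteq\Omega^*$ be tame, and let $P$ be a partially ordered set satisfying the ascending chain condition. Suppose that $f:Y\to P$ is a function such that $f(a)\leqslant f(b)$ whenever $a,b\in Y$ and $a\preccurlyeq b$.
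\begin{itemize}
\item[\rm (a)] The function $f$ takes only finitely many values.
\item[\rm (b)] For each value $y$, the number of strings of length $n$ in $f^{-1}(y)$ coincides, for all sufficiently large $n$, with an exponential polynomial with bases at most $|\Omega|$.
\item[\rm (c)] If there is a neutral letter for $Y$ whose insertion does not change the value of $f$, then part {\rm (b)} holds for all $n\geqslant 0$.
\end{itemize}
\end{proposition}

\begin{proof}
If $f$ took infinitely many values, then Lemma~\ref{l-wqo} applied to a sequence of strings with pairwise distinct values would produce an infinite strictly ascending chain in $P$. This proves (a).

For a value $y$, let $Y_y=\{a\in Y\mid f(a)\geqslant y\}$. By monotonicity, $Y_y$ is the intersection of $Y$ with the upward closure of $Y_y$ in $\Omega^*$. Hence $Y_y$ is tame by Lemma~\ref{l-up}. The set $f^{-1}(y)$ is obtained from $Y_y$ by removing the finitely many sets $Y_z$ for the values $z>y$, so it is tame too. Under the hypothesis of (c), it has a neutral letter. Parts (b) and (c) now follow from Lemma~\ref{l-count}.
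\end{proof}

\section{The case of nilpotent-by-abelian groups}\label{s-nba}

In this section we prove Theorem~D. Let $\mathfrak V$, $e$, $c$ be as in that theorem. Let $X_n$ be the absolutely free group on $x_1,\dots,x_n$, and let $V_n$ be its verbal subgroup corresponding to $\mathfrak V$, so that $F_n=X_n/V_n$. We set
$$
R_n=[X_n,X_n]X_n^e\qquad\text{and}\qquad Q_n=X_n/R_n\cong(\mathbb Z/e\mathbb Z)^n.
$$
Since $Q_n\in\mathfrak V$, we have $X_n^e\leqslant V_n\leqslant R_n$. Hence $R_n/V_n$ is the derived subgroup of $F_n$, and $\gamma_{c+1}(R_n)\leqslant V_n$. Therefore
\begin{equation}\label{e-layers}
|F_n|=e^n\prod_{i=1}^c\big|\gamma_i(R_n):(V_n\cap\gamma_i(R_n))\gamma_{i+1}(R_n)\big| .
\end{equation}
We fix $i$ and study the $i$-th factor of this product.

Let $E_n$ be the free $\mathbb ZQ_n$-module on $t_1,\dots,t_n$, and let $T_n=E_n^{\otimes i}$. A tensor power of an embedding of free abelian groups is an embedding. So by Lemmas~\ref{l-magnus} and~\ref{l-witt} we can identify $\gamma_i(R_n)/\gamma_{i+1}(R_n)$ with a subgroup $L_n$ of $T_n$. Let $M_n\leqslant L_n$ be the image of $V_n\cap\gamma_i(R_n)$. The $i$-th factor in \eqref{e-layers} is then $|L_n:M_n|$.

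Any homomorphism $\varphi:X_n\to X_{n'}$ maps $R_n$ into $R_{n'}$ and $V_n$ into $V_{n'}$. We use the same letter for the induced map $Q_n\to Q_{n'}$. Define an additive map $\varphi_*:E_n\to E_{n'}$ by
$$
\varphi_*(q\,t_j)=\varphi(q)\,\partial(\varphi(x_j))\qquad\text{for }q\in Q_n .
$$
Then $\varphi_*\partial=\partial\varphi$, since both sides agree on the generators and obey the same product rule. Consequently, the $i$-th tensor power of $\varphi_*$, which we also denote by $\varphi_*$, satisfies
\begin{equation}\label{e-functor}
\varphi_*(L_n)\leqslant L_{n'}\qquad\text{and}\qquad \varphi_*(M_n)\leqslant M_{n'} .
\end{equation}

The group $T_n$ has a basis consisting of the \emph{monomials}
$$
m=q^{(1)}t_{j_1}\otimes\dots\otimes q^{(i)}t_{j_i},\qquad q^{(s)}\in Q_n,\quad 1\leqslant j_s\leqslant n .
$$
We call $(j_1,\dots,j_i)$ the \emph{tuple of marks} of $m$. For $1\leqslant l\leqslant n$, the $l$-th \emph{column} of $m$ is the vector in $(\mathbb Z/e\mathbb Z)^i$ formed by the $l$-th coordinates of $q^{(1)},\dots,q^{(i)}$. Fix a linear order on $(\mathbb Z/e\mathbb Z)^i$ in which the zero vector is the \emph{greatest} element. We order the monomials of $T_n$ first by their tuples of marks and then by their sequences of columns, lexicographically in both cases.

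Let $\Omega$ be the set of pairs $(v,J)$, where $v\in(\mathbb Z/e\mathbb Z)^i$ and $J\subseteq\{1,\dots,i\}$. We identify a monomial $m$ of $T_n$ with the string of length $n$ whose $l$-th letter consists of the $l$-th column of $m$ and the set $\{s\mid j_s=l\}$. Let $Y$ be the set of all strings that arise in this way. It consists of the strings whose sets $J$ are pairwise disjoint and cover $\{1,\dots,i\}$.

The set $Y$ is tame. Indeed, an automaton for it records the union of the sets $J$ read so far, and passes to a last, rejecting state as soon as two of them meet. The letter $o=(0,\varnothing)$ is neutral for $Y$.

In the next two lemmas, $U_n$ stands either for $L_n$ for all $n$, or for $M_n$ for all~$n$. For a monomial $m$ of $T_n$ we write $I(m)=I_{U_n}(m)$, in the notation of \S\,\ref{s-prel}.

\begin{lemma}\label{l-mono}
If $m,m'\in Y$ and $m\preccurlyeq m'$, then $I(m)\subseteq I(m')$.
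\end{lemma}

\begin{proof}
A letter $(v,J)$ with $J\ne\varnothing$ occurs at most once in $m'$. So only letters with $J=\varnothing$ are duplicated on the way from $m$ to $m'$, and all intermediate strings belong to $Y$. Thus we can assume that $m$ has length $n$ and $m'=\delta_{j,k}(m)$.

Put $\sigma(l)=l$ for $l\leqslant k$, and $\sigma(l)=l+1$ for $l>k$. Define $\varphi:X_n\to X_{n+1}$ by
$$
\varphi(x_j)=x_jx_{k+1}\qquad\text{and}\qquad \varphi(x_l)=x_{\sigma(l)}\quad\text{for }l\ne j .
$$
On $Q_n$ this map acts as the duplication $\delta_{j,k}$. For any monomial $u$ of $T_n$, let $u^+$ be the monomial of $T_{n+1}$ obtained by applying $\sigma$ to the marks of $u$ and $\delta_{j,k}$ to its sequence of columns. Then $m^+=m'$, and the map $u\mapsto u^+$ is strictly increasing by Lemma~\ref{l-lex}.

We have $\varphi_*(q\,t_l)=\varphi(q)\,t_{\sigma(l)}$ for $l\ne j$, while
$$
\varphi_*(q\,t_j)=\varphi(q)\,t_{j}+\varphi(q)\bar x_j\,t_{k+1}.
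$$
Here $k+1>j=\sigma(j)$. Hence $\varphi_*(u)$ is the sum of $u^+$ and of monomials whose tuples of marks are greater than that of $u^+$.

Now suppose that $w\in U_n$ involves only monomials $u\geqslant m$. By the above, $\varphi_*(w)$ involves only monomials greater than or equal to $m'$, and its coefficient of $m'$ equals the coefficient of $m$ in $w$. Since $\varphi_*(w)\in U_{n+1}$ by \eqref{e-functor}, the lemma follows.
\end{proof}

\begin{lemma}\label{l-neutral}
If $m'$ is obtained from $m\in Y$ by inserting the letter $o$, then $I(m')=I(m)$.
\end{lemma}

\begin{proof}
Let $m$ have length $n$, and let the inserted letter be at position $l$ of $m'$. Consider the embedding $\varphi:X_n\to X_{n+1}$ that sends the generators, in order, to the generators other than $x_l$. The map $\varphi_*$ inserts $o$ at position $l$ in every monomial. It is strictly increasing on monomials and sends $m$ to $m'$. By \eqref{e-functor}, we get $I(m)\subseteq I(m')$.

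For the reverse inclusion, let $\rho:X_{n+1}\to X_n$ send $x_l$ to $1$ and the other generators, in order, to $x_1,\dots,x_n$. If $l$ is one of the marks of a monomial $u$, then $\rho_*(u)=0$. Otherwise, $\rho_*(u)$ is the monomial obtained by deleting the $l$-th letter of $u$. In particular, $\rho_*(m')=m$.

We claim that $\rho_*(u)>m$ whenever $u>m'$ and $\rho_*(u)\ne 0$. If $u$ and $m'$ have different tuples of marks, this holds because neither tuple contains $l$ and the other positions are renumbered in order. If the tuples are equal, consider the first position where the columns differ. The column of $u$ is the greater one there. This position is not $l$, because the $l$-th column of $m'$ is the greatest possible. So the inequality survives the deletion of the $l$-th letter, and the claim is proved.

Thus, if $w\in U_{n+1}$ involves only monomials $u\geqslant m'$, then $\rho_*(w)\in U_n$ involves only monomials greater than or equal to $m$, and its coefficient of $m$ equals the coefficient of $m'$ in $w$. Hence $I(m')\subseteq I(m)$.
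\end{proof}

\begin{proof}[Proof of Theorem~{\rm D}]
For $m\in Y$ of length $n$, put $f(m)=(I_{L_n}(m),I_{M_n}(m))$. The pairs of ideals of $\mathbb Z$, ordered by inclusion in each component, satisfy the ascending chain condition. By Lemmas~\ref{l-mono} and~\ref{l-neutral}, all parts of Proposition~\ref{p-main} apply to $f$. So $f$ takes finitely many values $(I,I')$, and for each of them the number $N_{I,I'}(n)$ of monomials of $T_n$ with this value is an exponential polynomial for all $n\geqslant 0$.

Since $T_n$ has $n^ie^{in}$ monomials, we have $0\leqslant N_{I,I'}(n)\leqslant n^ie^{in}$. An exponential polynomial grows like its term with the largest base, so all bases of $N_{I,I'}$ are at most $e^i$. By Lemma~\ref{l-index},
$$
|L_n:M_n|=\prod_{(I,I')}|I:I'|^{N_{I,I'}(n)} .
$$
Substituting these expressions for $i=1,\dots,c$ into \eqref{e-layers} and taking the exponent of $p$, we obtain the result.
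\end{proof}

\section{Finite algebras}\label{s-alg}

First we justify the examples of uniform algebras given in the Introduction.

\begin{lemma}\label{l-uniform}
If a finite algebra $A$ has a binary term operation under which it is a quasigroup, then $A$ is uniform.
\end{lemma}

\begin{proof}
Let $B$ be a subalgebra of a finite power of $A$. It is finite and cancellative under this operation, so it is a quasigroup. Given $u,v\in B$, choose $w\in B$ with $uw=v$. For any congruence of $B$, right multiplication by $w$ maps the class of $u$ injectively into the class of $v$. By symmetry, the two classes have the same size.
\end{proof}

For the rest of the section, $A$ is a finite uniform algebra, and $F_n$ is the algebra of its term operations $A^n\to A$. We assume that $n\geqslant 1$, unless the signature contains a constant, in which case $n=0$ is also allowed. Fix a linear order on $A$. If there is a constant, we require its value $o$ to be the \emph{least} element.

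For $a\in A^n$, let $F_{\leqslant a}$ and $F_{<a}$ be the algebras obtained by restricting the functions in $F_n$ to the sets $\{x\in A^n\mid x\leqslant a\}$ and $\{x\in A^n\mid x<a\}$, respectively. If $a$ is the least tuple, then $F_{<a}$ has one element. Restriction is a surjective homomorphism $F_{\leqslant a}\to F_{<a}$, and $F_{\leqslant a}$ is a subalgebra of a finite power of $A$. By uniformity, all fibres of this homomorphism have the same size, which we denote by $s(a)$. Then $1\leqslant s(a)\leqslant|A|$, and the product of the ratios $s(a)=|F_{\leqslant a}|/|F_{<a}|$ telescopes:
\begin{equation}\label{e-product}
|F_n|=\prod_{a\in A^n}s(a).
\end{equation}
Note that $s(a)$ is also the largest number of functions in $F_n$ that agree on all tuples smaller than $a$ and take pairwise distinct values at $a$.

The following lemma is the counting form of the monotonicity argument in \cite{aich,amm}.

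\begin{lemma}\label{l-smono}
If $a\preccurlyeq b$, then $s(b)\leqslant s(a)$.
\end{lemma}

\begin{proof}
We can assume that $a\in A^n$ and $b=\delta(a)$ for a duplication $\delta$. Choose $s(b)$ functions $g\in F_{n+1}$ that agree on all tuples smaller than $b$ and take distinct values at $b$. Each composition $g\circ\delta$ is obtained by identifying two variables, so it belongs to $F_n$. If $x<a$, then $\delta(x)<b$ by Lemma~\ref{l-lex}. Hence these compositions agree on all tuples smaller than $a$, and they take distinct values at $a$.
\end{proof}

\begin{lemma}\label{l-sneutral}
Suppose that the signature contains a constant. If $b$ is obtained from $a$ by inserting its value $o$, then $s(b)=s(a)$.
\end{lemma}

\begin{proof}
Let $a\in A^n$, and let $\iota:A^n\to A^{n+1}$ be the insertion of $o$ at position $l$, so that $b=\iota(a)$. This map is strictly increasing, and $g\circ\iota\in F_n$ for every $g\in F_{n+1}$, since $o$ is the value of a constant. As in Lemma~\ref{l-smono}, it follows that $s(b)\leqslant s(a)$.

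Let $\pi:A^{n+1}\to A^n$ delete the $l$-th entry. Then $\pi(b)=a$, and
\begin{equation}\label{e-delete}
\pi(y)<a\qquad\text{whenever}\quad y<b .
\end{equation}
Indeed, the first position where $y$ and $b$ differ is not $l$, because $b_l=o$ is the least element of $A$. Now choose $s(a)$ functions $h\in F_n$ that agree on all tuples smaller than $a$ and take distinct values at $a$. The compositions $h\circ\pi$ belong to $F_{n+1}$. They agree on all tuples smaller than $b$ by \eqref{e-delete}, and they take distinct values at $b$. Hence $s(a)\leqslant s(b)$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm C}]
We apply Proposition~\ref{p-main} to the function $s$, with $\Omega=A$ and with $P=\{1,\dots,|A|\}$ in the reverse order. The set $Y$ is $A^*$ if there is a constant, and the set of non-empty strings otherwise; both sets are tame. Monotonicity holds by Lemma~\ref{l-smono}. Therefore the number $N_k(n)$ of tuples $a\in A^n$ with $s(a)=k$ coincides, for all sufficiently large $n$, with an exponential polynomial with bases at most $|A|$. If there is a constant, then this holds for all $n\geqslant 0$ by Lemma~\ref{l-sneutral} and Proposition~\ref{p-main}(c). By \eqref{e-product},
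$$
|F_n|=\prod_{k=1}^{|A|}k^{N_k(n)},
$$
and the theorem follows on taking the exponent of $p$.
\end{proof}

\section{Varieties generated by finite groups}\label{s-groups}

For groups, the numbers $s(a)$ of the preceding section are the orders of subgroups. Keeping track of the subgroups themselves gives the following stronger form of Theorem~A. Here, simple groups include the groups of prime order.

\begin{theorem}\label{t-verbal}
Let $F_n$ be the free group of rank $n$ in the variety generated by a finite group $G$. Let $W$ be a set of group words, and $S$ a finite simple group. Then the multiplicity of $S$ as a composition factor of the verbal subgroup $W(F_n)$ coincides, for all $n\geqslant 0$, with an exponential polynomial with bases at most $|G|$.
\end{theorem}

\begin{proof}
We regard $F_n$ as the group of word maps $G^n\to G$, and order $G$ linearly so that the identity element is the least. For $a\in G^n$, put
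$$
N(a)=\{g\in W(F_n)\mid g(x)=1\text{ for all }x<a\},\qquad K(a)=\{g(a)\mid g\in N(a)\}.
$$
If $a$ is the least tuple, then $N(a)=W(F_n)$. Evaluation at $a$ is a homomorphism of $N(a)$ onto the subgroup $K(a)$ of $G$. Its kernel is $N(a')$, where $a'$ is the successor of $a$, and is trivial if $a$ is the greatest tuple. Thus $W(F_n)$ has a normal series whose factors are isomorphic to the groups $K(a)$ for $a\in G^n$.

Let $\delta$, $\iota$, $\pi$ be as in Lemmas~\ref{l-smono} and~\ref{l-sneutral}, with $o=1$. Composition with any of these maps is a homomorphism between the groups $F_n$ and $F_{n+1}$, in the appropriate direction, and so it respects the verbal subgroups defined by $W$.

If $b=\delta(a)$ and $g\in N(b)$, then $g\circ\delta\in N(a)$ by Lemma~\ref{l-lex}, and $(g\circ\delta)(a)=g(b)$. Hence $K(b)\leqslant K(a)$ whenever $a\preccurlyeq b$. In the same way, $K(b)\leqslant K(a)$ if $b=\iota(a)$. In this case, for $h\in N(a)$ we also have $h\circ\pi\in N(b)$ by \eqref{e-delete}, and $(h\circ\pi)(b)=h(a)$. So $K(b)=K(a)$.

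We can now apply Proposition~\ref{p-main} to the function $K$, with $\Omega=G$, $Y=G^*$, and the set of subgroups of $G$ ordered by reverse inclusion. For each subgroup $H\leqslant G$, the number $N_H(n)$ of tuples $a\in G^n$ with $K(a)=H$ is an exponential polynomial with bases at most $|G|$, for all $n\geqslant 0$. Let $\mu_S(H)$ be the multiplicity of $S$ as a composition factor of $H$. By the Jordan--H\"older theorem, the multiplicity of $S$ in $W(F_n)$ equals
$$
\sum_{H\leqslant G}\mu_S(H)\,N_H(n).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~{\rm A}]
Take $W=\{x\}$ in Theorem~\ref{t-verbal}, so that $W(F_n)=F_n$. Only the finitely many composition factors of subgroups of $G$ occur in $F_n$. The exponent of $p$ in $|F_n|$ is the sum of their multiplicities, each multiplied by the exponent of $p$ in the order of that factor. So it is an exponential polynomial with bases at most $|G|$, and it is zero unless $p$ divides $|G|$.
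\end{proof}

\begin{proof}[Proof of Corollary~{\rm B}]
By Theorem~A,
$$
\log|F_n|=\sum_{d=1}^{|G|}\widetilde P_d(n)\,d^n\qquad\text{for all }n\geqslant 0,
$$
where the $\widetilde P_d$ are polynomials with real coefficients. The generating function of $\widetilde P_d(n)d^n$ is rational, with no poles other than $1/d$. If $G\ne 1$, then $\log|F_n|>0$ for $n\geqslant 1$. Let $d$ be the largest base with $\widetilde P_d\ne 0$, and let $Cn^s$ be the leading term of $\widetilde P_d(n)$. Then $C>0$, and all other terms contribute $O(n^{s-1}d^n)$.
\end{proof}

Theorems~A and~D can also be combined.

\begin{corollary}
Let $\mathfrak U$ be the variety generated by a finite group, and let $\mathfrak V$ be a variety as in Theorem~{\rm D}. Then the exponent of every prime in the order of the free group of rank $n$ in the join $\mathfrak U\vee\mathfrak V$ coincides with an exponential polynomial for all $n\geqslant 0$.
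\end{corollary}

\begin{proof}
Let $U$ and $V$ be the verbal subgroups of the absolutely free group $X_n$ corresponding to $\mathfrak U$ and $\mathfrak V$. Then $U\cap V$ corresponds to $\mathfrak U\vee\mathfrak V$, and $UV$ to $\mathfrak U\cap\mathfrak V$. We have
$$
|X_n:U\cap V|=\frac{|X_n:U|\cdot|X_n:V|}{|X_n:UV|}.
$$
Theorem~A applies to $\mathfrak U$, and Theorem~D applies to both $\mathfrak V$ and $\mathfrak U\cap\mathfrak V$.
\end{proof}

\end{document}
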